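# Formation time of interlaced states in turbulent binary Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time that two initially identical components of a two-dimensional Bose-Einstein condensate need to separate when their traps or intra-component couplings differ by a small amount $\epsilon$. Simulations have shown that such an asymmetry makes turbulence decay to an interlaced state, but they gave no law for the formation time. For the isolated Gross-Pitaevskii equations in a harmonic trap we prove a lower bound of order $|\delta|^{-1}\ln(1+|\delta/\epsilon|)$, where $\delta$ is the difference between the intra- and inter-component couplings. We then obtain the sharp law for the projected equations with an arbitrarily weak thermal reservoir that acts identically on both components. For every initial flow and every $\delta\neq0$: (i) the mean separation time is $\lambda^{-1}\ln(1/|\epsilon|)+O(1)$, with a rate $\lambda$ that we prove to be positive, and (ii) on this time scale the gas passes abruptly to an equilibrium in which, for a circular trap and repulsive coupling, the azimuthal density modulations of the components are anticorrelated. For nearly equal couplings we derive a closed formula for the mean time. It is of order $\delta^{-2}\ln(1+\delta^2/\epsilon^2)$, uniformly in both small parameters.

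## I. INTRODUCTION

Decaying turbulence in a two-dimensional (2D) fluid often ends in an ordered state. Atomic Bose-Einstein condensates (BECs) allow this process to be followed vortex by vortex [1], and the Onsager clusters predicted for a single superfluid have been observed in them [2].

A binary condensate has ordered states of its own. When the components repel, each can fill the vortex cores of the other, which produces vortex-antidark structures [3] and interlaced lattices [4]. Mithun, Kasamatsu, Dey and Kevrekidis [5] simulated a stirred miscible mixture and found that two identical components remain identical. A small difference between the traps or the intra-component couplings instead led to an interlaced state. Its formation slowed down as the asymmetry was reduced, and they conjectured that the formation time diverges when the asymmetry vanishes. They did not determine the law of this divergence, or which initial states undergo the decay.

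Later numerical studies of binary turbulence have concentrated on vortex production and energy spectra [6]. The instability of identical components has been studied for stationary states, such as a vortex shared by both components [7,8] and unpolarized excited states [9]. In a finite trap the shared vortex alternates between stability and instability as the coupling varies [8]. These analyses do not apply to a turbulent background, and we know of no earlier law for the formation time in that case.

In this work, we derive such a law. We first prove the conjectured divergence for the isolated, harmonically trapped model of Ref. [5], with an explicit lower bound. No upper bound can hold for all initial states of that model. We therefore add a weak thermal reservoir of the energy-damping type [10,11], which by itself does not separate the components. In this setting we find the formation time for every initial flow, for both asymmetries of Ref. [5], and for all couplings with $g_{12}\neq g$, as well as the crossover at $g_{12}=g$.

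Our methods come from the theory of random dynamical systems. The positivity of the growth rate is a result of Furstenberg type [12], and we obtain it by adapting the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith [13]. The test functions for the escape time follow Baxendale and Stroock [14], and related transverse instabilities are treated in Ref. [15]. The expansion for nearly equal couplings uses the perturbed test function method [16].

Section II sets up the model and derives an exact equation for the distance between the components. The isolated trap is treated in Sec. III and the condensate with a reservoir in Sec. IV. We conclude in Sec. V. The longer proofs are given in the appendices.

## II. THEORETICAL MODEL

We use oscillator units and normalize both wave functions to one. With $n_j=|\psi_j|^2$ and $h=-\nabla^2/2+V-\Omega L_z$, the energy in a frame rotating at frequency $\Omega$ is

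$$
E=\sum_{j=1}^2\langle\psi_j|h|\psi_j\rangle+\int\Big[\frac g2(n_1^2+n_2^2)+g_{12}n_1n_2+\epsilon\Big(wn_1+\frac\kappa2n_1^2\Big)\Big]d^2r. \tag{1}
$$

The first component thus has the trap $V+\epsilon w$ and the coupling $g+\epsilon\kappa$. The two asymmetries of Ref. [5] are $(w,\kappa)=(y^2/2,0)$ and $(w,\kappa)=(0,-g)$. The Gross-Pitaevskii (GP) equations read $i\partial_t\psi_j=H_j\psi_j$, where $H_2=h+gn_2+g_{12}n_1$ and

$$
H_1-H_2=\delta\,(n_1-n_2)+\epsilon\,(w+\kappa n_1),\qquad \delta=g-g_{12}. \tag{2}
$$

We measure the distance between the components by the angle $\rho\in[0,\pi/2]$ with $\cos\rho=|\langle\psi_1|\psi_2\rangle|$. A state with $\rho=0$ is called *locked*. Its components agree up to a phase, so all their vortices coincide. Throughout the paper the initial state is locked and otherwise arbitrary. We fix any $\rho_*\in(0,\pi/2)$ and define the separation time $\tau$ as the first time at which $\rho=\rho_*$.

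For $0<\rho<\pi/2$ we choose the phases so that the overlap is positive, and write

$$
\psi_{1,2}=u\cos\frac\rho2\pm v\sin\frac\rho2, \tag{3}
$$

with $u,v$ orthonormal. Then $n_1-n_2=2\sin\rho\,\mathrm{Re}(\bar uv)$ and $\mathrm{Im}(\bar\psi_1\psi_2)=-\sin\rho\,\mathrm{Im}(\bar uv)$. The first relation gives $\int|n_1-n_2|\le2\sin\rho$, so a finite density contrast cannot appear while $\rho$ is small.

The overlap obeys $\frac{d}{dt}\langle\psi_1|\psi_2\rangle=i\int(H_1-H_2)\bar\psi_1\psi_2$. Taking the real part, we obtain the exact equation

$$
\dot\rho=\delta\,a\sin\rho+\epsilon\,b, \tag{4}
$$

where

$$
a=-\mathrm{Im}\int(\bar uv)^2,\qquad b=-\int(w+\kappa n_1)\,\mathrm{Im}(\bar uv). \tag{5}
$$

Any potential common to both components, such as a stirrer, drops out of Eq. (4).

## III. LOCKING IN AN ISOLATED HARMONIC TRAP

Let $\Omega=0$, $g>0$ and $g_{12}\ge0$. Let $V$ be a positive definite quadratic form and $w$ any quadratic form. We take $|\epsilon|$ small enough that $V+\epsilon w\ge V/2$ and $g+\epsilon\kappa\ge0$.

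**Theorem 1.** *For every locked initial state of finite energy,*

$$
\tau\ge\frac1{2|\delta|n_*}\ln\left[1+\frac{2|\delta|n_*e^{-2|\delta|n_*}(1-\cos\rho_*)}{b_*|\epsilon|}\right]. \tag{6}
$$

*The constants $n_*$ and $b_*$ depend only on the trap and on upper bounds for the energy, $w$ and the couplings. For $\delta=0$ the bound is $\tau\ge(1-\cos\rho_*)/(b_*|\epsilon|)$.*

*Proof.* Put $D=1-\cos\rho$ and $\hat n(t)=\max_{\mathbf r}(n_1+n_2)/2$. Equation (3) gives $|u|^2\cos^2(\rho/2)\le\hat n$. Since $|a|\le\int|u|^2|v|^2$, we have $|a|\sin^2\rho\le4\hat n\sin^2(\rho/2)=2\hat nD$. Also,

$$|b|\sin\rho\le\int|w+\kappa n_1||\psi_1\psi_2|\le b_*,$$

because the conserved energy bounds $\int r^2n_j$ and $\int n_j^2$. Hence $\dot D\le2|\delta|\hat nD+|\epsilon|b_*$ almost everywhere up to time $\tau$.

Appendix A shows that $\int_s^t\hat n\,dt'\le n_*(1+t-s)$. Gronwall's inequality then yields

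$$
D(t)\le|\epsilon|b_*e^{2|\delta|n_*}\,\frac{e^{2|\delta|n_*t}-1}{2|\delta|n_*},
$$

and setting $t=\tau$ gives Eq. (6). ∎

This proves the divergence conjectured in Ref. [5], for any number of vortices and any amount of sound. The rate in Eq. (6) involves $g-g_{12}$ rather than $g$, and the logarithm turns into a power law when the couplings are equal.

There is no matching upper bound for all initial states. For $g_{12}<g$ and $\epsilon=0$, the minimum energy at given densities is strictly convex in $(n_1,n_2)$. The ground state is therefore unique up to phases, and hence locked. By energy conservation, a solution that starts there stays for all time within a distance that vanishes with $\epsilon$. A law for all initial states thus requires some source of mixing.

## IV. DECAY OF THE LOCKED STATE AT FINITE TEMPERATURE

### A. Coupling to a reservoir

As in classical-field theory [10], we restrict the wave functions to a low-energy space $\mathcal H$ with projector $P$. We take $\mathcal H$ to consist of the lowest complete shells of the isotropic oscillator, with any dimension $M\ge3$. The potentials $V$ and $w$ may now be any real functions of polynomial growth, which includes steep walls.

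Modulo the two phases, the state space is $\mathcal M=\mathbb{CP}^{M-1}\times\mathbb{CP}^{M-1}$. We write $X_A$ for the Hamiltonian vector field of a function $A$ on $\mathcal M$. Given finitely many bounded real potentials $W_k$, we write $X_k$ for the field of $\int W_k(n_1+n_2)$. The equations of motion are, in Stratonovich form,

$$
i\,d\psi_j=PH_j\psi_j\,dt+\sum_kPW_k\psi_j\circ\Big[\sqrt{2\nu}\,dB_k-\nu\beta\,(X_kE)\,dt\Big]. \tag{7}
$$

The $B_k$ are independent Brownian motions, $\nu>0$ is the reservoir rate, and $\beta\ge0$ is the inverse temperature. The quantity $-X_kE$ is the rate of change of $\int W_k(n_1+n_2)$ under the GP flow. The last term is therefore a number-conserving energy damping of the form used in Refs. [10,11], here taken equal for the two components. The case $\beta=0$ describes pure random stirring.

The generator of Eq. (7) is

$$
\mathcal L=X_E+\mathcal S,\qquad \mathcal S=\nu\sum_k\big[X_k^2-\beta(X_kE)X_k\big], \tag{8}
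$$

and the Gibbs measure $\Gamma_\epsilon\propto e^{-\beta E}d\mathrm{vol}$ is invariant. The reservoir acts through a common potential, so Eq. (4) holds unchanged along every path. In particular, for $\epsilon=0$ a locked state stays locked forever.

We make two assumptions.

- **(H1)** The matrices $iPW_kP$ generate a Lie algebra containing $\mathfrak{su}(M)$.
- **(H2)** Either $\kappa\ne0$, or $PwP$ is not a multiple of $P$.

Appendix B shows that (H1) holds for a suitable set of at most $M^2$ Gaussian obstacles. Both asymmetries of Ref. [5] satisfy (H2). Unless stated otherwise, constants may depend on the fixed parameters, including $M$, $\nu$ and $\beta$, but never on $\epsilon$ or the initial state.

The group $SU(M)$ acts on both components at once, and its orbits are the level sets of $\rho$. Let $\mathcal F$ be the compact manifold of orthonormal pairs $z=(u,v)$ modulo a common phase. Then $(\rho,z)$ are polar coordinates around the locked states, and

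$$d\mathrm{vol}\propto\sin^{2M-3}\!\rho\,\cos\rho\;d\rho\,dz,$$

where $dz$ is the invariant measure. By (H1), the $X_k$ and their brackets span the tangent spaces of every orbit.

### B. Growth rate of the separation

For $\epsilon=0$ all fields in Eq. (8) are tangent to the locked states, so in polar coordinates they extend smoothly to $\rho=0$. There $z$ diffuses on $\mathcal F$ with a generator $\mathcal L_\perp=X_0+\mathcal S$, where $X_0$ is the limit of the $z$ component of $X_E$. The operator $\mathcal S$ is symmetric with respect to the probability measure $d\mu\propto e^{-\beta E[u,u]}dz$.

This diffusion has a unique invariant law $f\,d\mu$, with $f$ smooth and positive (Appendix B). By Eq. (4), an infinitesimal separation grows at the rate

$$
\lambda=\delta\int af\,d\mu. \tag{9}
$$

The function $a$ takes both signs, so the sign of $\lambda$ is not apparent from Eq. (9).

**Proposition.** *The growth rate satisfies*

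$$
\lambda=\frac{\nu}{2M-2}\sum_k\int\frac{(X_kf)^2}{f}\,d\mu\ \ge\ c\,\frac{\nu\,\delta^2}{(1+\nu)^2}, \tag{10}
$$

*where $c>0$ is independent of $\nu$ and uniform for bounded couplings. Hence $\lambda>0$ if and only if $g_{12}\neq g$.*

*Proof.* The field $X_E$ preserves $e^{-\beta E}d\mathrm{vol}$. Its radial part $\delta a\sin\rho\,\partial_\rho$ has divergence $(2M-2)\delta a$ at $\rho=0$. The remaining part must compensate for this, so

$$
\mathrm{div}_\mu X_0=-(2M-2)\,\delta\,a. \tag{11}
$$

Stationarity reads $\mathcal Sf=\mathrm{div}_\mu(fX_0)$. Multiplying by $\ln f$ and integrating by parts, we find

$$
\nu\sum_k\int\frac{(X_kf)^2}{f}\,d\mu=\int X_0f\,d\mu=(2M-2)\,\delta\int af\,d\mu .
$$

This is the identity in Eq. (10).

Next, $\int f\,\mathcal L_\perp a\,d\mu=0$ by stationarity, while Eq. (11) gives $\int\mathcal L_\perp a\,d\mu=(2M-2)\delta\int a^2d\mu$. Subtracting, we get

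$$|\delta|\int a^2d\mu\le C(1+\nu)\|f-1\|_1 .$$

Here $a\not\equiv0$ by Lemma 2 of Appendix B. Since $\|\sqrt f\|_2=1$, we have $\|f-1\|_1\le3\|\sqrt f-\int\!\sqrt f\,d\mu\|_2$. The Poincaré inequality for the fields $X_k$ and the identity just proved now give $\|f-1\|_1^2\le C\lambda/\nu$. Combining the two estimates proves the bound. ∎

The locked state is thus unstable at every temperature, throughout the miscible regime, and however weak the reservoir is.

### C. Formation of the interlaced state

The rate $\lambda$ also controls the nonlinear evolution. We put $t_\epsilon=\lambda^{-1}\ln(1/|\epsilon|)$.

**Theorem 2.** *Let $\delta\ne0$. As $\epsilon\to0$, uniformly over all locked initial states,*

$$
\mathbb E\,\tau=t_\epsilon+O(1),\qquad \mathbb E\,|\tau-t_\epsilon|=O(\sqrt{t_\epsilon}). \tag{12}
$$

The proof is given in Appendix C. The initial flow, the type of asymmetry and the threshold $\rho_*$ affect only the bounded correction.

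To describe the state reached, let $\tilde n_j$ be $n_j$ minus its azimuthal average, and define

$$
\mathcal C=\int\tilde n_1\tilde n_2\,d^2r. \tag{13}
$$

A locked state has $\mathcal C\ge0$, since its density dips coincide. A negative $\mathcal C$ means that dips in one component are on average matched by bumps in the other. We use this as the signature of interlacing.

**Theorem 3.** *Let $\delta\neq0$, and consider the state at time $q\,t_\epsilon$ with $q>0$ fixed. As $\epsilon\to0$, the total variation distance between its law and $\Gamma_\epsilon$ tends to $1$ if $q<1$ and to $0$ if $q>1$. If in addition $V$ is circular, $g_{12}>0$ and $\beta>0$, then*

$$
\liminf_{\epsilon\to0}\mathbb E\,\mathcal C\ge0\quad(q<1),\qquad \lim_{\epsilon\to0}\mathbb E\,\mathcal C<0\quad(q>1).
$$

*Proof.* The first statement is proved in Appendix D. For $q<1$, Theorem 2 with arbitrarily small $\rho_*$ shows that $\rho\to0$ in probability, which gives the first inequality.

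For $q>1$ the limit is the average of $\mathcal C$ in $\Gamma_0$. Rotate the second component by an angle $\theta$. This preserves the volume, and it changes the energy only through a term $g_{12}\mathcal C(\theta)$ with $\int_0^{2\pi}\mathcal C(\theta)d\theta=0$. The Gibbs average of $\mathcal C$ is therefore an integral, with positive weight, of

$$
\int_0^{2\pi}\mathcal C(\theta)\,e^{-\beta g_{12}\mathcal C(\theta)}d\theta=\int_0^{2\pi}\mathcal C(\theta)\big[e^{-\beta g_{12}\mathcal C(\theta)}-1\big]d\theta\le0 .
$$

The inequality is strict on the nonempty open set of states with $\mathcal C\ne0$. ∎

The same rotation shows that a locked state with a noncircular density, such as an array of coincident vortices, is never a ground state for $g_{12}>0$. A related zero-temperature result is due to Seiringer [17].

### D. Nearly equal couplings

The simulations of Ref. [5] mostly use $g_{12}=0.95g$, so that both $\delta/g$ and $\epsilon$ are small. We now fix $g+g_{12}$ and let $\eta=|\delta|+|\epsilon|\to0$, with no condition on the ratio $\delta/\epsilon$.

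At $\delta=\epsilon=0$ the system is $SU(2)$ symmetric and $\rho$ is conserved. Let $m(\rho)$ be the Gibbs probability density of $\rho$ in that system, and $\langle\cdot\rangle_\rho$ its Gibbs average at fixed $\rho$. For an observable $A$ of zero mean, its time correlations define

$$
Q_\rho(A)=\int_0^\infty\langle A(0)A(t)\rangle_\rho\,dt. \tag{14}
$$

**Theorem 4.** *For $\epsilon\ne0$, small $\eta$ and every locked initial state,*

$$
\mathbb E\,\tau=[1+O(\eta)]\int_0^{\rho_*}\frac{\int_0^\rho m(\rho')\,d\rho'}{m(\rho)\,Q_\rho(\delta a\sin\rho+\epsilon b)}\,d\rho. \tag{15}
$$

*In particular, with $c,C>0$ independent of $\delta$ and $\epsilon$,*

$$
\frac{c}{\delta^2}\ln\Big(1+\frac{\delta^2}{\epsilon^2}\Big)\le\mathbb E\,\tau\le\frac{C}{\delta^2}\ln\Big(1+\frac{\delta^2}{\epsilon^2}\Big). \tag{16}
$$

The proof is given in Appendix E. For $|\delta|\lesssim|\epsilon|$, including $\delta=0$, the components drift apart diffusively in a time of order $\epsilon^{-2}$. For $|\epsilon|\ll|\delta|$ the logarithm takes over.

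Near $\rho=0$ we have $m^{-1}\int_0^\rho m=\rho/(2M-2)+O(\rho^2)$. Letting $\epsilon\to0$ in Eq. (15) and comparing with Eq. (12), we obtain

$$
\lambda=(2M-2)\,Q_0(a)\,\delta^2\,[1+O(|\delta|)]. \tag{17}
$$

The power of $\delta$ in Eq. (10) is therefore optimal.

## V. CONCLUSIONS AND FUTURE CHALLENGES

We have derived the dependence of the formation time of interlaced states on the asymmetry of a binary BEC. In an isolated harmonic trap this time grows at least logarithmically as the asymmetry vanishes. With a common reservoir of any strength the logarithm is exact, the decay occurs from every locked initial state, and it is abrupt on the scale $t_\epsilon$. The only exceptional coupling is $g_{12}=g$, where the time is of order $\epsilon^{-2}$. A plot of the mean time against $\ln(1/|\epsilon|)$ would test Eq. (12) and measure $\lambda$.

These results have limits. Theorems 2–4 concern the projected model with $\nu>0$, and their constants depend on the cutoff and on $\nu$. For the isolated equations we have only the lower bound. It remains open whether $\lambda$ stays positive as $\nu\to0$ for a turbulent flow. A reservoir that distinguishes the components would be a further source of asymmetry, which we have not included. Finally, Theorem 3 establishes anticorrelated densities but not lattice order, and we have not addressed the energy spectra or the Onsager clusters studied in Ref. [5].

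## Appendix A: Time average of the peak density

The energy bounds the norm $\|\psi\|_\Sigma=\|\psi\|_2+\|\nabla\psi\|_2+\|r\psi\|_2$, and solutions exist globally in this space [18]. For a harmonic trap, the Strichartz estimate [18] on an interval $I$ of fixed short length states that solutions of $i\partial_t\phi=(-\nabla^2/2+V)\phi+J_1+J_2$ obey

$$
\|\phi\|_{L^4(I\times\mathbb R^2)}\le C\big(\|\phi\|_{L^\infty_tL^2}+\|J_1\|_{L^1_tL^2}+\|J_2\|_{L^{4/3}(I\times\mathbb R^2)}\big).
$$

We apply it to $\phi=A\psi_j$ with $A\in\{1,\partial_x,\partial_y,x,y\}$, using the trap of component $j$. The commutator of $A$ with the oscillator is a combination of the same operators, so $J_1$ is bounded by the energy. The cubic term satisfies

$$\|J_2\|_{L^{4/3}(\mathbb R^2)}\le C\max_j\|\psi_j\|_8^2\,\max_j\|\psi_j\|_\Sigma ,$$

which is also bounded by the energy through the Sobolev inequality.

Thus $\int_I\|\psi_j\|_{W^{1,4}}^4dt\le C$. Since $W^{1,4}(\mathbb R^2)\subset L^\infty$, we get $\int_I\hat n\,dt\le C$. Summing over intervals gives the bound used in Sec. III.

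## Appendix B: Mixing by the reservoir

### 1. Standard results

We use the following facts about a smooth diffusion with generator $\mathcal L=\text{drift}+\nu\sum X_k^2$ [19,20].

**(F1)** Suppose that the manifold is compact and connected, and that the $X_k$ and their brackets span every tangent space. Then there is a unique invariant law, with a smooth positive density, and the $X_k$ satisfy a Poincaré inequality. For smooth $A$, the equation $-\mathcal L\chi=A-\langle A\rangle$ has a unique smooth solution of zero mean, and $|\chi|\le C\sup|A|$. The density and $\chi$ depend smoothly on parameters in the coefficients and in $A$. This last property follows by differentiating the equation, since the subelliptic estimates are locally uniform in the parameters.

**(F2)** If spanning also requires brackets of the $X_k$ with the drift, the transition probabilities still have smooth densities. Their local bounds are locally uniform in parameters.

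**(F3)** Replace the noise by a smooth control. Every neighborhood of the resulting path has positive probability. This probability is lower semicontinuous in the initial point and in parameters.

By (H1), large controls move the state to any neighborhood in its $SU(M)$ orbit in an arbitrarily short time. Consequently, $\rho$ can be raised, lowered or held nearly fixed on every orbit where $\dot\rho$ takes both signs.

### 2. Gaussian obstacles

**Lemma 1.** *Condition (H1) holds for a suitable set of at most $M^2$ translates of any Gaussian $W$.*

*Proof.* Define $e_{\mathbf r}\in\mathcal H$ by $\langle e_{\mathbf r}|\psi\rangle=\psi(\mathbf r)$. Suppose that a Hermitian matrix $A$ is trace-orthogonal to $PWP$ for all translates of $W$. Then the convolution of $W$ with $\langle e_{\mathbf r}|A|e_{\mathbf r}\rangle$ vanishes. The Fourier transform of $W$ has no zeros, so $\langle e_{\mathbf r}|A|e_{\mathbf r}\rangle\equiv0$. The real span of the matrices $PWP$ therefore contains every $|e_{\mathbf r}\rangle\langle e_{\mathbf r}|$, and at most $M^2$ translates are needed to span it.

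The functions in $\mathcal H$ are analytic. We can thus pick $M$ nearby points whose vectors $e_{\mathbf r}$ form a basis and all overlap the first one. Assume that the Lie algebra contains $\mathfrak u(\mathcal H')$, where $\mathcal H'$ is spanned by the first few of these vectors and has projector $\Pi$. Write the next vector as $e=e'+e''$, with $0\ne e'\in\mathcal H'$ and $0\neq e''\perp\mathcal H'$. Then

$$[i\Pi,[i\Pi,i|e\rangle\langle e|]]=-i\big(|e'\rangle\langle e''|+|e''\rangle\langle e'|\big).$$

It follows that $i|e''\rangle\langle e''|$ also belongs to the algebra. Commutators with $\mathfrak u(\mathcal H')$ and linear combinations replace $e'$ by any vector of $\mathcal H'$. We obtain $\mathfrak u(\mathcal H'\oplus\mathbb Ce'')$, and by induction $\mathfrak u(M)$. ∎

### 3. Sign of the radial velocity

**Lemma 2.** *For each $\rho\in[0,\pi/2)$, every nontrivial real combination of $a$ and $b(\rho,\cdot)$ takes both signs on $\mathcal F$.*

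*Proof.* Equation (3) gives $b=b_1+\frac\kappa2a\sin\rho$, where

$$
b_1=-\int\Big[w+\kappa\Big(|u|^2\cos^2\frac\rho2+|v|^2\sin^2\frac\rho2\Big)\Big]\mathrm{Im}(\bar uv).
$$

Under $v\to e^{i\theta}v$, the function $b_1$ is a first harmonic in $\theta$ and $a$ is a second harmonic. It suffices to show that neither vanishes identically.

For real orthonormal $u,v$, we have $a(u,e^{i\pi/4}v)=-\int u^2v^2\ne0$. If $\kappa=0$, then $b_1=-\mathrm{Im}\langle u|w|v\rangle\not\equiv0$ by (H2). If $\kappa\ne0$, then

$$
b_1(u,v)+b_1(v,u)=-\kappa\cos\rho\;J(u,v),\qquad J=\int(|u|^2-|v|^2)\,\mathrm{Im}(\bar uv).
$$

Finally $J\not\equiv0$, because $J\big(\tfrac{u+v}{\sqrt2},\tfrac{u-v}{\sqrt2}\big)=a(u,v)$. ∎

## Appendix C: Proof of Theorem 2

### 1. Zone of exponential growth

By (F1) and Eq. (9), there is a smooth $\chi$ on $\mathcal F$ with $\mathcal L_\perp\chi=\lambda-\delta a$. Put $\Phi=\ln\rho+\chi(z)$.

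At $\epsilon=0$ the $z$ part of $\mathcal L$ differs from $\mathcal L_\perp$ by a vector field of size $O(\rho)$. The asymmetry adds a smooth field of size $O(|\epsilon|)$ on $\mathcal M$, whose $z$ component is $O(|\epsilon|/\rho)$. Hence

$$
\mathcal L\Phi=\lambda+O(\rho+|\epsilon|/\rho). \tag{C1}
$$

Fix $K\ge1$ large and $\rho_0<\rho_*$ small, so that $\mathcal L\Phi\ge\lambda/2$ in the zone $K|\epsilon|\le\rho\le\rho_0$. We have

$$\mathcal Le^{\pm\alpha\Phi}=e^{\pm\alpha\Phi}\Big[\pm\alpha\mathcal L\Phi+\alpha^2\nu\sum_k(X_k\chi)^2\Big].$$

For a small fixed $\alpha\in(0,1]$ it follows that, in the zone,

$$
\mathcal Le^{\alpha\Phi}\ge\frac{\alpha\lambda}2e^{\alpha\Phi},\qquad \mathcal Le^{-\alpha\Phi}\le-\frac{\alpha\lambda}4e^{-\alpha\Phi}. \tag{C2}
$$

The process leaves the zone almost surely, since $\Phi$ is bounded there and $\mathcal L\Phi\ge\lambda/2$. Until then $e^{-\alpha\Phi}$ is a supermartingale. Starting from $\rho=K'|\epsilon|$, the probability of reaching $K|\epsilon|$ before $\rho_0$ is thus at most $C(K/K')^\alpha$. We fix $K'>K$ so that this is at most $1/2$.

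### 2. Time spent outside the zone

We first consider $\rho_0\le\rho\le\rho_*$. At $\epsilon=0$, Lemma 2 shows that controls can raise $\rho$ beyond $\rho_*$. By (F3) and compactness there are $t_1,c>0$ such that $\mathbb P(\tau\le t_1)\ge c$ from all these states, for all small $\epsilon$. The mean time spent in $\rho\ge\rho_0$ before $\tau$ is therefore at most $t_1/c$.

Near the locked states we use the smooth coordinates $(u,\phi)$, with $\phi=\rho v\perp u$, modulo the common phase. We rescale $\phi=|\epsilon|\tilde\phi$. The fields at $\epsilon=0$ are tangent to $\phi=0$, so for either sign of $\epsilon$ the rescaled coefficients are smooth down to $|\epsilon|=0$. In that limit,

$$
\frac{d|\tilde\phi|}{dt}=\delta a\,|\tilde\phi|\pm b(0,z).
$$

By Lemma 2 the drift points outward somewhere on every orbit, including $\tilde\phi=0$. If $|\tilde\phi|$ had a finite maximum on the closure of the reachable set, that closure would contain the whole corresponding orbit, and the drift would leave it. Controls can therefore make $|\tilde\phi|$ arbitrarily large. By (F3) and compactness, the mean time to reach $\rho=K'|\epsilon|$ from any smaller $\rho$ is bounded uniformly in $\epsilon$.

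From $K'|\epsilon|$, the process reaches $\rho_0$ before $K|\epsilon|$ with probability at least $1/2$. It then reaches $\rho_*$ within a time $t_1$ with probability at least $c$. During that time it cannot return to $K|\epsilon|$ if $\epsilon$ is small, because $|\dot\rho|\le C(\rho+|\epsilon|)$. Each passage from $\rho\le K|\epsilon|$ to $K'|\epsilon|$ is thus the last one with probability at least $c/2$. Altogether,

$$
\mathbb E\int_0^\tau\big(\mathbf 1_{\rho\le K|\epsilon|}+\mathbf 1_{\rho\ge\rho_0}\big)\,dt\le C. \tag{C3}
$$

### 3. Mean time and fluctuations

Let $\zeta$ be a smooth function of $\rho/|\epsilon|$ that vanishes below $1/2$ and equals one above $1$. Put

$$\sigma=\rho+\frac{|\epsilon|}{\rho+|\epsilon|},\qquad U=\zeta\,\big(e^{\alpha\Phi}-|\epsilon|^\alpha e^{-\alpha\Phi}\big).$$

The function $U$ is bounded uniformly in $\epsilon$. By Eq. (C2), $\mathcal LU\ge c\sigma$ in the zone. Outside the zone $|\mathcal LU|\le C$, since the noise does not act on $\rho$ and $\dot\rho=O(|\epsilon|)$ where $\zeta$ varies. Dynkin's formula and Eq. (C3) give $\mathbb E\int_0^\tau\sigma\,dt\le C$.

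Now let $\tilde\Phi=\zeta\,(\Phi-\ln|\epsilon|)$. By Eq. (C1), $\mathcal L\tilde\Phi=\lambda+O(\sigma)$ for all $\rho\le\rho_*$. This function vanishes initially and equals $\ln(1/|\epsilon|)+O(1)$ at time $\tau$. Dynkin's formula up to $\min(\tau,t)$ first shows that $\mathbb E\tau<\infty$. Itô's formula then gives

$$
\lambda\tau=\ln\frac1{|\epsilon|}+O(1)+O\Big(\int_0^\tau\sigma\,dt\Big)-\sqrt{2\nu}\sum_k\int_0^\tau\zeta\,X_k\chi\,dB_k .
$$

The last term has zero mean and variance at most $C\,\mathbb E\tau$. This proves Eq. (12). ∎

## Appendix D: Relaxation after the separation

For $q<1$, Theorem 2 gives $\mathbb P(\rho<\rho_*)\to1$ at time $qt_\epsilon$, for every $\rho_*$. On the other hand, $\Gamma_\epsilon(\rho<\rho_*)$ is small when $\rho_*$ is small. The distance between the two laws therefore tends to one.

For $q>1$ we first study $\epsilon=0$ on the invariant set $\rho>0$. The field $X_E$ is transverse to every orbit at some point. For $\rho<\pi/2$ this is Lemma 2. For $\rho=\pi/2$ the overlap has the derivative $i\delta\int(n_1-n_2)\bar\psi_1\psi_2$, whose real part $-\delta J(\psi_1,\psi_2)$ does not vanish identically.

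Modulo directions along the orbits, the iterated brackets of the $X_k$ with the drift give the fields $X_A$ with $A\in\mathrm{span}\{E\circ\gamma-E:\gamma\in SU(M)\}$. This space is finite dimensional and invariant under the group. It contains $E-\bar E$, where the group average $\bar E$ depends only on $\rho$ and generates a motion along the orbits. By invariance, the brackets thus contain a transverse direction at every point.

For $\rho<\pi/2$ there is only one such direction. For $\rho=\pi/2$ there are two, and they are rotated into each other by the group elements that change the phase of $\psi_1$ alone. Hence (F2) applies everywhere on $\rho>0$.

Controls bring any two states close to a common point at a common time. By (F2) and (F3), their transition probabilities are then not mutually singular at some later integer time. For a Markov chain with an invariant law, this property implies convergence to that law in total variation from almost every initial point [21]. The transition probabilities have densities, so the convergence to $\Gamma_0$ holds from every point with $\rho>0$.

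Over a fixed time $T$, paths that start at $\rho=\rho_*$ stay away from $\rho=0$, uniformly for small $\epsilon$. The uniform bounds in (F2) then make the law at time $T$ continuous in total variation, jointly in the initial point and in $\epsilon$. The distance to the invariant law is nonincreasing in time. By Dini's theorem, the convergence at $\epsilon=0$ is therefore uniform over the orbit $\rho=\rho_*$.

Since also $\Gamma_\epsilon\to\Gamma_0$, for every $\epsilon'>0$ there is a $T$ with the following property. For all small $\epsilon$, a process started on that orbit is within $\epsilon'$ of $\Gamma_\epsilon$ at all times after $T$. By the strong Markov property, the distance at time $qt_\epsilon$ is at most

$$\epsilon'+\mathbb P(\tau>qt_\epsilon-T).$$

The last probability tends to zero by Theorem 2. ∎

## Appendix E: Proof of Theorem 4

### 1. Averaged equation

We write $E=E_0+E'$, where $E_0$ is the energy at $\delta=\epsilon=0$ and

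$$E'=\frac\delta4\int(n_1-n_2)^2+\epsilon\int\Big(wn_1+\frac\kappa2n_1^2\Big).$$

Then $\mathcal L=\mathcal L_0+Y$, with

$$Y=X_{E'}-\nu\beta\sum_k(X_kE')X_k=\delta Y_\delta+\epsilon Y_\epsilon.$$

The field $Y_\delta$ is tangent to the locked states. The operator $\mathcal L_0$ acts along the orbits and commutes with multiplication by functions of $Z=\rho^2$. The function $Z$ is smooth on $\mathcal M$ for $\rho<\pi/2$. In this appendix $\Gamma$ denotes the Gibbs measure of $E_0$.

Let $\mathcal GA$ be the solution of $-\mathcal L_0\mathcal GA=A-\langle A\rangle_\rho$ with zero mean on each orbit. Both $\mathcal GA$ and $\langle A\rangle_\rho$ are smooth on $\mathcal M$, including at $\rho=0$. To see this, lift $\mathcal L_0$ to $SU(M)$ through $\gamma\mapsto\gamma p$, and apply (F1) with $p\in\mathcal M$ as the parameter. Smooth functions on $\mathcal M$ that depend only on $\rho$ are even in $\rho$, and are therefore smooth functions of $Z$ [22].

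Let $\mathcal L_0^\dagger=-X_{E_0}+\mathcal S_0$ be the adjoint of $\mathcal L_0$ with respect to $\Gamma$, where $\mathcal S_0$ is the reservoir part of $\mathcal L_0$. We have $\mathrm{div}_\Gamma X_{E'}=\beta X_{E_0}E'$, and the damping part of $Y$ has divergence $-\beta\mathcal S_0E'$. Thus $\mathrm{div}_\Gamma Y=-\beta\mathcal L_0^\dagger E'$, or

$$
\int YA\,d\Gamma=\beta\int E'\,\mathcal L_0A\,d\Gamma. \tag{E1}
$$

Taking for $A$ an arbitrary function of $Z$ shows that $\langle YZ\rangle_\rho=0$.

Next put $\chi=\mathcal G(YZ)$ and take $A=\zeta(Z)F'(Z)\chi$, with $F$ smooth and $\zeta$ a test function. Let $\Lambda'=\zeta F'$. Since $YZ=X_{E'}Z$, the right-hand side of Eq. (E1) is $-\beta$ times

$$
\int X_{E'}(E'\Lambda)\,d\Gamma=-\frac\beta2\int X_{E_0}\big(\Lambda E'^2\big)\,d\Gamma=0 .
$$

The left-hand side of Eq. (E1) therefore vanishes for all $\zeta$, which means that

$$
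\langle Y(F'\chi)\rangle_\rho=\frac1{\hat m}\big(\hat m\,Z\,\mathcal D\,F'\big)',\qquad Z\mathcal D=\langle\chi\,YZ\rangle_\rho. \tag{E2}
$$

Here primes on functions of $Z$ denote derivatives, and $\hat m$ is the Gibbs density of $Z$. It equals $Z^{M-2}$ times a smooth positive function. By Eq. (4), $\mathcal D=4Q_\rho(\delta a\sin\rho+\epsilon b)$.

For $A$ of zero mean, $Q_\rho(A)=\nu\sum_k\langle(X_k\mathcal GA)^2\rangle_\rho$, which is positive unless $A=0$. Regard $\mathcal L_0$ as a smooth family of operators on $\mathcal F$, indexed by $\rho\in[0,\rho_*]$. Lemma 2 and compactness then give

$$
cs^2\le\mathcal D\le Cs^2,\qquad s^2=\delta^2\rho^2+\epsilon^2. \tag{E3}
$$

We now choose $F$ by

$$F(0)=0,\qquad F'=\frac{\vartheta}{\mathcal D},\qquad \vartheta=\frac1{Z\hat m}\int_0^Z\hat m .$$

The function $\vartheta$ is smooth and positive, and the average in Eq. (E2) equals one. Changing variables from $Z$ to $\rho$ shows that $F(\rho_*^2)$ is the integral in Eq. (15). By Eq. (E3), it obeys the bounds in Eq. (16) and is at least $c\eta^{-2}$.

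### 2. Uniform control of the error

The function $\mathcal D$ is a quadratic form in $(\delta,\epsilon)$ with coefficients smooth in $Z$. Its derivatives are $O(\eta^2)$, and $s\le C\eta$. Therefore

$$|F^{(i)}|\le C\eta^{2i-2}s^{-2i},\qquad i=1,2,3 .$$

We say that $R$ has class $(n,j)$ if $R=\sum_{l=0}^n\delta^{n-l}\epsilon^lR_l$, with smooth $R_l=O(\rho^{\max(j-l,0)})$ independent of $\delta$ and $\epsilon$. The function $YZ$ has class $(1,2)$. Classes add under multiplication and are preserved by $\mathcal G$. The field $Y$ maps class $(n,j)$ to $(n+1,j)$, because $Y_\delta$ preserves the order of vanishing and $Y_\epsilon$ lowers it by at most one.

Using $|\epsilon|\le s$ and $\eta\rho\le Cs$ in each term, we obtain

$$
|F^{(i)}R|\le C\eta^{n-2}\qquad\text{for }R\text{ of class }(n,2i). \tag{E4}
$$

Define the correctors

$$F_1=F'\chi,\qquad F_2=\mathcal G(YF_1)=F''\,\mathcal G(\chi\,YZ)+F'\,\mathcal G(Y\chi).$$

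The functions $F_1$, $F_2$ and $YF_2$ are sums of terms of the form in Eq. (E4), with $n=1$, $2$ and $3$, respectively. Hence $F_1=O(\eta^{-1})$, $F_2=O(1)$ and $YF_2=O(\eta)$. By construction,

$$
\mathcal L(F+F_1+F_2)=\langle YF_1\rangle_\rho+YF_2=1+O(\eta)
$$

for all $\rho\le\rho_*$. Dynkin's formula gives $[1+O(\eta)]\,\mathbb E\tau=F(\rho_*^2)+O(\eta^{-1})$. Since $F(\rho_*^2)\ge c\eta^{-2}$, this is Eq. (15). ∎
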